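\documentclass[pra,amsmath,amssymb,amsfonts,nofootinbib]{revtex4}
\usepackage{bbm}

\newcommand{\M}{{\cal M}}
\newcommand{\I}{{\cal I}}
\newcommand{\J}{{\cal J}}
\newcommand{\A}{{\cal A}}
\newcommand{\N}{{\cal N}}
\newcommand{\Ib}{\overline{\cal I}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\tf}{{\mathfrak T}^+}
\newcommand{\mf}{{\mathfrak M}}
\newcommand{\gf}{{\mathfrak G}}
\newcommand{\bd}{{\bf d}}
\newcommand{\x}{\rangle\langle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\vspace{1.5ex}\par\noindent\textbf{Proof }}%
 {\hspace*{\fill}$\Box$\vspace{1.5ex}\par}

\begin{document}

\title{{\sc\Large Generating Quantum Channels}}
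\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which quantum channels solve a time-dependent Lindblad
master equation, and how regular the generator can be made. In every
finite dimension the solutions are exactly the invertible
`infinitesimal divisible' channels of Wolf and Cirac, and the
generator can be chosen bounded and analytic on an open dense set of
times. This set cannot always have full measure. In every dimension
$d\geq45$ we construct solutions, arbitrarily close to the identity,
all of whose generators are discontinuous on a set of positive
measure. The question whether piecewise continuous generators suffice
thus has a negative answer. We also characterize infinitesimal
divisibility without assuming invertibility: it holds iff the channel
is the endpoint of a CP-divisible family along which mutual
information is lost continuously.
\end{abstract}

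\maketitle \tableofcontents

\section{Introduction}

A quantum channel records the net effect of an evolution and forgets
how it came about. It is natural to ask whether a given channel could
have been produced gradually and without memory. Wolf and Cirac
\cite{WC} compared three ways of making this precise: the set $\I$ of
channels which factor into channels arbitrarily close to the identity,
the set $\J$ of elements of continuous completely positive evolutions,
and the set $\I'$ of finite products of Markovian channels. Their main
theorem \cite[Thm.~16]{WC} states that the three sets have the same
closure, whose elements are called \emph{infinitesimal divisible}.

This is a statement about approximation, and it does not provide a
master equation for a given channel. For qubits, Wolf and Cirac
obtained master equations with piecewise continuous generators. In
their conclusion they left the corresponding problem in higher
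dimensions open.

The aim of this paper is to replace the approximate statement by exact
ones and to decide the continuity problem. The results are the
following.
\begin{itemize}
\item Sec.~\ref{sec:pre} fixes the notation, and Sec.~\ref{sec:det}
proves two lemmas on channels which can be undone exactly or nearly.
\item Sec.~\ref{sec:inf} removes the closures. For every $d\geq2$,
\be\label{chain}
\I'\subsetneq\J=\I=\{T\in\Ib:\ \det T\neq0\},
\ee
and $\I$ is the set of solutions of master equations. The whole of
$\Ib$, singular channels included, consists of the endpoints of
CP-divisible families with continuous mutual information.
\item Sec.~\ref{sec:reg} shows that every $T\in\I$ has a bounded
generator which is analytic on an open dense set of times.
\item Sec.~\ref{sec:counter} contains the main result. For every
$d\geq45$, and hence for six qubits, some $T\in\I$ has no generator
which is continuous almost everywhere.
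\end{itemize}

Let us place these results among earlier ones. Dirr et al.\
\cite{Dirr} recast the theorem of \cite{WC} in terms of Lie
semigroups, whose general theory gives exact representations for
interior points. The qubit case was developed further in \cite{DZP},
necessary criteria in higher dimensions were found in \cite{CG}, and
non-invertible CP-divisible families were studied in \cite{CRS}. For
stochastic matrices, Goodman \cite{Goodman} introduced the logarithm
of the determinant as an intrinsic time, and Johansen \cite{Johansen}
related infinitesimal factorizations to measurable generators.
Thm.~\ref{thm:exact} below is the quantum analogue of their results.
For three classical states finitely many constant generators suffice
\cite{JR}, and Robert \cite{Robert} has recently shown that seven
elementary ones do.

Regularity on an open dense set is a theme from control theory due to
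Sussmann \cite{Sussmann}, and Sec.~\ref{sec:reg} follows his strategy.
Fuller's example \cite{Fuller} shows that a control problem may
require infinitely many switchings. A sequence of switchings which
accumulates at one point does not, however, obstruct continuity in our
setting, since the evolution can be slowed down to a halt at each of
them. We need a singular set of positive measure. Whether analytic
control systems can enforce such a set is listed as open, for one
scalar input, in \cite[Problem~I.B]{Agrachev}. Our example has several
inputs.

\section{Preliminaries}\label{sec:pre}

We write $\tf$ for the compact convex semigroup of channels on the
matrix algebra $\M_d$, $d\geq2$. The norm $\|\cdot\|$ on linear maps
is the one induced by the Hilbert-Schmidt norm, so that
$\|T\|\leq\sqrt d$ for channels \cite{PWPR}. The dual of $T$ is $T^*$,
\emph{invertible} means $\det T\neq0$, and
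$\Ad_K(\rho):=K\rho K^\dagger$.

The maps $e^{tL}$ are channels for all $t\geq0$ iff $L$ has
\emph{Lindblad form} \cite{GKSL},
\be\label{lindblad}
L(\rho)=\phi(\rho)+\kappa\rho+\rho\kappa^\dagger,\qquad
\kappa=-iH-\tfrac12\phi^*(\1),
\ee
with $H$ Hermitian and $\phi$ completely positive. In this case $e^L$
is called \emph{Markovian}. We take $H$ and the Kraus operators of
$\phi$ traceless. Then $\phi$ and $\kappa$ are real-linear functions
of $L$. Among Hermiticity preserving maps with $L^*(\1)=0$, Lindblad
form is therefore a linear matrix inequality. It holds for $T-\id$
whenever $T\in\tf$ \cite[Lemma~1]{WC}.

\begin{definition}[Generators]
A \emph{generator} of a channel $T$ is an integrable function $L$ from
$[0,1]$ to the maps of Lindblad form such that the absolutely
continuous solution of
\be\label{master}
\dot Y(t)=L(t)Y(t),\qquad Y(0)=\id,
\ee
satisfies $Y(1)=T$.
\end{definition}

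The sets in Eq.(\ref{chain}) are defined as in \cite{WC}. A channel is
in $\I$ if for every $\epsilon>0$ it is a finite product of channels
$T_i$ with $\|T_i-\id\|\leq\epsilon$. It is in $\J$ if it equals
$T(1,0)$ for a continuous family of channels $T(t,s)$,
$0\leq s\leq t\leq1$, with $T(t,t)=\id$ and $T(t,s)T(s,r)=T(t,r)$.
Uniform continuity gives $\J\subseteq\I$. A channel with a generator
is in $\J$, because approximating $L$ by step functions shows that the
maps $Y(t)Y(s)^{-1}$, $s\leq t$, are channels. The closure $\Ib$ is a
compact semigroup which contains all Markovian channels, unitary
conjugations among them.

Two further facts will be used. First, for a channel $V$ the
Ces\`aro mean $\lim_n\frac1n\sum_{k=1}^nV^k$ is an idempotent channel
whose range is the fixed point space of $V$. Up to a unitary
conjugation, the range of any idempotent channel has the form
\be\label{range}
\Big(\bigoplus_k\M_{d_k}\otimes\omega_k\Big)\oplus0
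\ee
with fixed density matrices $\omega_k$ \cite{fixed}.

Second, let $I(T)$ be the mutual information of the Jamiolkowski state
of $T$, that is, its relative entropy with respect to the product of
its marginals. This is a continuous function of $T$. Write $X\sim Y$
for channels if $Y=VX$ and $X=RY$ for some $V,R\in\tf$. Then
\be\label{petz}
I(VX)\leq I(X),\quad\mbox{with equality iff } VX\sim X .
\ee
This is Petz's theorem on equality in the monotonicity of relative
entropy \cite{Petz}. Since the reference state is a product, his
recovery map acts on the output system alone.

\section{Determinants and Reversibility}\label{sec:det}

For each of the finitely many lists $\bd=(d_1,\ldots,d_k)$ of positive
integers with $\sum_jd_j\leq d$, fix an idempotent channel $P_\bd$
with range $(\bigoplus_j\M_{d_j})\oplus0$. For $P=P_\bd$ the set
$\mf:=P\,\tf P$ is a compact convex semigroup with unit $P$. We
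identify its elements with their restrictions to the Hermitian
matrices in the range of $P$, and take determinants and traces there.
Let $\gf$ be the group of elements which have an inverse in $\mf$. For
$P=\id$ these are the unitary conjugations \cite[Cor.~3]{WC}.

The first lemma bounds the distance from $\gf$ linearly by the
logarithm of the determinant. The idea of splitting off the nearest
reversible map comes from \cite{WC}.

\begin{lemma}[Nearly reversible channels]\label{lem:near}
There are $C,\epsilon_0>0$ such that every $V\in\mf$ within distance
$\epsilon\leq\epsilon_0$ of $\gf$ can be written as $V=(P+D)U$ with
$U\in\gf$, $P+D\in\mf$ and
\be
\|D\|\leq C\epsilon,\qquad \|D\|\leq-C\ln|\det V| .
\ee
\end{lemma}
\begin{proof}
Since $\mf$ is a bounded semigroup, $|\det|\leq1$ on $\mf$. If
$|\det V|=1$, the closure of the powers of $V$ is a compact semigroup
of invertible matrices, hence a group. So
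$\gf=\{V\in\mf:|\det V|=1\}$ is a compact Lie group. Denote its Lie
algebra by $\mathfrak g$.

Choose a scalar product for which $\gf$ acts orthogonally, and let
$U\in\gf$ be nearest to $V$ in the associated Hilbert-Schmidt norm.
Then $D:=VU^{-1}-P$ is orthogonal to $\mathfrak g$ and has norm
$O(\epsilon)$. Moreover, $e^{tD}=e^{-t}\sum_kt^k(VU^{-1})^k/k!$ lies
in $\mf$ for $t\geq0$. Thus $D$ belongs to the closed cone
$$
\{D\perp\mathfrak g:\ e^{tD}\in\mf\mbox{ for all }t\geq0\}.
$$
An element of this cone with $\tr D\geq0$ has $e^{tD}\in\gf$, so it
lies in $\mathfrak g$ and vanishes. By compactness of the unit sphere,
$\tr D\leq-2c\|D\|$ on the cone for some $c>0$. For small $\epsilon$
we obtain $\ln|\det V|=\tr D+O(\|D\|^2)\leq-c\|D\|$.
\end{proof}

The second lemma is needed only for singular channels.

\begin{lemma}[Reversible processing]\label{lem:rev}
\begin{enumerate}
\item For every idempotent channel $Q$ there are a list $\bd$ and
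$E,F\in\Ib$ such that $E$ maps the range of $Q$ bijectively onto that
of $P_\bd$, with inverse $F$.
\item If $X\sim Y$, then $Y\in\Ib X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every idempotent channel $Q=\lim_{t\to\infty}e^{t(Q-\id)}$ is in
$\Ib$. The states $\omega_k$ in Eq.(\ref{range}) can be replaced by
any other states $\omega_k'$ by means of an idempotent channel: measure
the block, reset its second factor, and prepare a fixed state of the
new range if the zero block is found. Taking the $\omega_k'$ pure and
applying a unitary gives $E$. Reversing these steps gives $F$.

Now let $Y=VX$ and $X=RY$, and let $Q$ be the Ces\`aro mean of $RV$.
Then $QX=X$ and $RVQ=Q$. Hence $Q':=VQR$ is idempotent, and $V$ maps
the range of $Q$ onto that of $Q'$, with inverse $R$. Apply part~1 to
$Q$ and $Q'$. The map $E'VF$ is a bijection between the ranges of
$P_\bd$ and $P_{\bd'}$ which, like its inverse $ERF'$, is completely
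positive and trace preserving. Its dual is a unital complete order
isomorphism and therefore a $*$-isomorphism. All blocks have
multiplicity one, so $E'VF$ agrees on the range of $P_\bd$ with a
unitary conjugation $U$. Consequently $Y=F'UEX$.
\end{proof}

\section{Exact Structure of Infinitesimal Divisible Channels}
\label{sec:inf}

\subsection{Invertible channels}

Solutions of Eq.(\ref{master}) are invertible. This turns out to be
the only condition which an infinitesimal divisible channel has to
meet in order to have a generator.

\begin{theorem}[Solutions of master equations]\label{thm:exact}
For a channel $T$ the following are equivalent:
(i) $T\in\Ib$ and $\det T\neq0$;
(ii) $T$ has a bounded generator;
(iii) $T$ has a generator;
(iv) $T\in\J$;
(v) $T\in\I$.
\end{theorem}
\begin{proof}
We have seen (ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(v).
Since maps near the identity are invertible, (v)$\Rightarrow$(i).

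For the remaining implication, first let $T=T_n\cdots T_1\in\I$ with
$\|T_i-\id\|\leq\epsilon$. Lemma~\ref{lem:near} gives
$T_i=(\id+D_i)U_i$ with $D_i$ of Lindblad form,
$\|D_i\|\leq C\epsilon$ and $\sum_i\|D_i\|\leq-C\ln|\det T|$.
Replacing each $\id+D_i$ by $e^{D_i}$ changes the product by at most
$d\sum_i\|D_i\|^2=O(\epsilon)$. We then move all $U_i$ to the right,
which preserves the form and the norm of the $D_i$. The resulting
unitary conjugation is $e^{L_0}$ with a Hamiltonian $L_0$ of norm at
most $2\pi$. Allot to each exponential a time proportional to the norm
of its exponent. This shows that $T$ is a limit of channels with
piecewise constant generators bounded by $2\pi-C\ln|\det T|$.

Since the determinant is continuous, every $T$ as in (i) is a limit of
channels whose generators $L_k$ obey a common bound. The functions
with values of Lindblad form which obey this bound make up a closed
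bounded convex subset of $L^2$. Along a subsequence, $L_k$ therefore
converges weakly to such a function $L$. By the Arzel\`a-Ascoli
theorem we may also assume that the solutions $Y_k$ converge
uniformly. Passing to the limit in $Y_k(t)=\id+\int_0^tL_kY_k$ shows
that $L$ generates $T$.
\end{proof}

The proof also gives $\I\subseteq\overline{\I'}$ and thus recovers
\cite[Thm.~16]{WC}. Here the closure cannot be dropped.

\begin{proposition}[Finite products do not suffice]\label{prop:finite}
For every $d\geq2$ we have $\I'\neq\I$.
\end{proposition}
\begin{proof}
For $t\in[0,1]$ let $\psi_1(t),\ldots,\psi_d(t)$ be a continuously
varying basis of unit vectors with all mutual scalar products equal to
$e^{t-2}$. For $s\leq t$ define
$$
T(t,s):\ |\psi_i(s)\x\psi_j(s)|\mapsto c_{ij}|\psi_i(t)\x\psi_j(t)|,
\qquad c_{ii}=1,\quad c_{ij}=e^{s-t}\ \ (i\neq j).
$$
This map preserves the trace, and it is completely positive because
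the matrix $c$ is positive semidefinite. So $T:=T(1,0)$ is a
non-unitary element of $\J$.

Suppose that $T$ is a finite product of Markovian channels. Let $e^L$
be the first non-unitary factor to act, and let $\rho_j$ be the images
of the states $\psi_j(0)$ just before it. Invertible channels map
mixed states to mixed states. Hence $\rho_j(t):=e^{tL}(\rho_j)$ is
pure for $t\in[0,1]$, and by analyticity for all $t\geq0$. If
$A_\alpha$ are the Kraus operators of $\phi$ in Eq.(\ref{lindblad}),
then
$$
0=\frac{d}{dt}\tr[\rho_j(t)^2]
=2\sum_\alpha\Big(|\tr[A_\alpha\rho_j(t)]|^2
-\tr[A_\alpha^\dagger A_\alpha\rho_j(t)]\Big).
$$
Thus $A_\alpha\rho_j(t)=\lambda_{\alpha j}\rho_j(t)$, with eigenvalues
which by continuity do not depend on $t$. Inserting this into
Eq.(\ref{lindblad}) yields
$$
\frac{d}{dt}\tr[\rho_i(t)\rho_j(t)]
=\sum_\alpha|\lambda_{\alpha i}-\lambda_{\alpha j}|^2\;
\tr[\rho_i(t)\rho_j(t)] .
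$$
The overlap is positive at $t=0$ and never exceeds one, so
$\lambda_{\alpha i}=\lambda_{\alpha j}$. All $A_\alpha$ are then
multiples of $\1$ and $e^L$ is unitary, a contradiction.
\end{proof}

\subsection{Arbitrary channels}

A family of channels $(\Lambda_t)_{t\in[0,1]}$ with $\Lambda_0=\id$ is
\emph{CP-divisible} if $\Lambda_t\in\tf\Lambda_s$ whenever $s\leq t$.
Once $\Lambda_s$ is singular, the channels leading from $\Lambda_s$ to
$\Lambda_t$ need not be close to the identity for $t$ close to $s$.
The next theorem shows that it is enough for them to lose little
information.

\begin{theorem}[Continuous loss of information]\label{thm:singular}
A channel is infinitesimal divisible iff it equals $\Lambda_1$ for a
CP-divisible family for which $t\mapsto I(\Lambda_t)$ is continuous.
In particular, every norm-continuous CP-divisible family stays in
$\Ib$.
\end{theorem}
\begin{proof}
Let $T=\lim_kT_k$ with $T_k\in\I=\J$. Along a continuous evolution
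ending in $T_k$, the function $I$ is continuous and non-increasing. We
can therefore select from it a CP-divisible family with
$\Lambda_1^k=T_k$ and $I(\Lambda^k_t)=(1-t)I(\id)+tI(T_k)$. Any
cluster point of these families in the compact space $(\tf)^{[0,1]}$
has the required properties.

For the converse we start with an observation:
\be\label{limits}
t_k\to t,\quad X_k\sim\Lambda_{t_k},\quad X_k\to X
\qquad\Longrightarrow\qquad X\sim\Lambda_t .
\ee
Indeed, by compactness $X\in\tf\Lambda_t$ or $\Lambda_t\in\tf X$.
Since $I(X)=I(\Lambda_t)$, Eq.(\ref{petz}) applies.

Call a pair $s\leq t$ \emph{good} if $\Lambda_t\in\Ib\Lambda_s$. This
relation is transitive, and it is closed by Eq.(\ref{limits}) and
Lemma~\ref{lem:rev}. Let $Z$ be the closed set of times which have no
neighborhood in which all pairs are good. If the open interval $(s,t)$
misses $Z$, then the pair $s\leq t$ is good, by a finite covering of
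compact subintervals and closedness. It suffices to show that $Z$ is
empty, so assume that it is not.

\emph{Step 1: a fixed block structure.} Let $Z_\bd$ be the set of
$t\in Z$ such that $\Lambda_t\sim X$ for some channel $X=P_\bd X$.
These sets cover $Z$, and they are closed by Eq.(\ref{limits}). Let
$r(t)$ be the least rank of a $P_\bd$ with $t\in Z_\bd$. The set where
$r$ is maximal is relatively open in $Z$. It is covered by the
finitely many closed sets $Z_\bd$ of that rank, so one of them has
relative interior in it. We thus find $t_*\in Z$, a compact interval
$J$ which is a neighborhood of $t_*$ in $[0,1]$, and $P=P_\bd$ such
that
$$
\Lambda_t\sim X_t=PX_t,\qquad r(t)={\rm rank}\,P
\qquad(t\in Z\cap J).
$$
By Lemma~\ref{lem:rev}, no idempotent channel of smaller rank fixes a
channel equivalent to such a $\Lambda_t$. From now on $\mf$, $\gf$ and
determinants refer to this $P$.

\emph{Step 2: short steps are nearly reversible.} We claim that for
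every $\epsilon>0$ there is $\delta>0$ with the following property. If
$s,t\in Z\cap J$ and $0\leq t-s\leq\delta$, then every $V\in\mf$ with
$VX_s=X_t$ is within $\epsilon$ of $\gf$.

Otherwise, compactness and Eq.(\ref{limits}) give $t\in Z\cap J$,
$X=PX$ and $V\in\mf\setminus\gf$ with $VX\sim X\sim\Lambda_t$. Then
$RVX=X$ for some $R\in\mf$. The Ces\`aro mean of $RV$ fixes $X$, and
its range lies in that of $P$. By Step~1 the two ranges agree. Hence
$RV=P$ and $V\in\gf$, a contradiction.

After shrinking $J$ around $t_*$, we may in particular assume that
$|\det V|\geq1/2$ whenever $V\in\mf$ and $VX_s=X_t$ with $s\leq t$ in
$Z\cap J$.

\emph{Step 3: summing the errors.} Fix $s<t$ in $Z\cap J$ and a small
$\epsilon$. Choose $s=t_0<\ldots<t_n=t$ in $Z$ such that each interval
$(t_{i-1},t_i)$ has length at most $\delta$ or misses $Z$. There are
$V_i\in\mf$ with $V_iX_{t_{i-1}}=X_{t_i}$. Their product maps $X_s$ to
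$X_t$, so that $-\sum_i\ln|\det V_i|\leq\ln2$.

If the $i$th interval misses $Z$, some $W_i\in\Ib$ satisfies
$W_iX_{t_{i-1}}=X_{t_i}$. Otherwise write $V_i=(P+D_i)U_i$ as in
Lemma~\ref{lem:near} and put
$$
W_i:=e^{D_i}U_i=e^{(P+D_i)-\id}\,U_i .
$$
The first factor on the right is Markovian, and $U_i\in\Ib$ by
Lemma~\ref{lem:rev} because $U_i\sim P\in\Ib$. So $W_i\in\Ib$ again.
Summing over the intervals of the second kind we get
$$
\|W_n\cdots W_1X_s-X_t\|\leq d^{3/2}\sum_i\|D_i\|^2
\leq d^{3/2}C^2\epsilon\ln2 .
$$
Letting $\epsilon\to0$ gives $X_t\in\Ib X_s$. Thus all pairs in
$Z\cap J$ are good. Any other pair in $J$ either encloses no point of
$Z$ or can be split at the first and last such point. All pairs in $J$
are therefore good, which contradicts $t_*\in Z$.
\end{proof}

\section{Regularity of Generators}\label{sec:reg}

The generator found in Thm.~\ref{thm:exact} is merely measurable.
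Minimizing a strictly convex cost selects a better one.

\begin{theorem}[Analyticity on an open dense set]\label{thm:reg}
Every invertible infinitesimal divisible channel has a bounded
generator which is real analytic on an open dense subset of $[0,1]$.
\end{theorem}

As in \cite{Sussmann}, the proof combines a maximum principle with
subanalytic stratifications. It is not needed for
Sec.~\ref{sec:counter}. We call globally subanalytic sets and
functions \emph{tame} and use three known results.
\begin{enumerate}
\item[(A)] Semialgebraic sets and analytic functions restricted to
compact boxes are tame. So is everything defined from tame objects by
a first-order formula. A tame family of non-empty sets has a tame
selection. The domain of a tame function splits into finitely many
analytic submanifolds on which the function is analytic \cite{vdDM}.
\item[(B)] For a locally Lipschitz tame function $H$ on an open set,
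these submanifolds can be chosen so that every element of Clarke's
generalized gradient $\partial H$ agrees, on the tangent space of the
submanifold through the given point, with the differential of the
restriction of $H$ \cite{BDLS}. This carries over to partial
generalized gradients, which lie in the projections of $\partial H$
\cite[Ch.~2]{Clarke}.
\item[(C)] Let $F(t,y)\subset\mathbb R^n\times\mathbb R$ be non-empty,
compact, convex and Lipschitz in $(t,y)$ on an open set, and put
$H(t,y,p,\lambda):=\max_{(v,\gamma)\in F(t,y)}(p\cdot v-\lambda\gamma)$.
Suppose that a solution of $(\dot y,\dot c)\in F(t,y)$ minimizes
$c(b)-c(a)$ for given $y(a)$ and $y(b)$. Then there are
$\lambda\in\{0,1\}$ and an absolutely continuous $p$ such that
$(p(t),\lambda)$ never vanishes and, almost everywhere,
$(\dot y,\dot c)$ attains the maximum and
$(-\dot p,\dot y,-\dot c)\in\partial_{y,p,\lambda}H$
\cite[Ch.~3]{Clarke}.
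\end{enumerate}

\begin{proof}
Let $|L|$ be the Hilbert-Schmidt norm of the map $L$, and fix $R$ such
that $T$ has a generator with $|L(t)|\leq R$. By the weak compactness
used in Thm.~\ref{thm:exact}, one of these generators minimizes
$\int_0^1|L|^2$. We show that any given interval has a subinterval on
which the corresponding solution $Y$ is analytic. This suffices, since
$L=\dot YY^{-1}$ almost everywhere.

By a \emph{piece} of a curve we mean its restriction to an open
subinterval. Let $\Gamma$ be the group of invertible trace and
Hermiticity preserving maps. Among the analytic submanifolds of
$\mathbb R\times\Gamma$ which contain a piece of the curve $(t,Y(t))$
over the given interval, let $N$ have the least dimension, $n+1$.
Suppose that a coordinate box around a point of this piece is split
into finitely many analytic submanifolds. As these are locally closed,
one of them contains a piece, and by minimality it is open. Together
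with (A) this gives the following principle.
\begin{quote}
$(*)$ After passing to a smaller piece and an open part of $N$, any
given tame function on the box is analytic, and it is constant if it
takes integer values.
\end{quote}
Since $Y$ is Lipschitz, we can use local coordinates
$z=(t,y)\in\mathbb R^{1+n}$ in which $N$ consists of the points
$(t,\chi(t,y))$, with $\chi$ analytic. If $n=0$ we are done. We assume
$n\geq1$ and derive a contradiction.

\emph{Step 1: the problem on $N$.} Moving on $N$ with velocity
$\dot y=v$ requires the map
$L(z,v):=(\partial_t\chi+v\cdot\partial_y\chi)\chi^{-1}$, which is
affine and injective in $v$. Set
$$
F(z):=\{w=(v,\gamma):\ L(z,v)\mbox{ has Lindblad form},\
|L(z,v)|^2\leq\gamma\leq R^2\}.
$$
This compact convex set is described by an inequality $M(z,w)\geq0$
for a Hermitian matrix which is analytic in $z$ and affine in $w$. It
is non-empty at almost all points of the curve. By $(*)$ we may assume
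that it is non-empty and of constant dimension $k$ everywhere.

Select a tame affine basis $w_0(z),\ldots,w_k(z)\in F(z)$ with $w_0$
in the relative interior. Every $M(z,w_i)$ is then supported on the
range of $M_0:=M(z,w_0)$. Taking inverses on this range, put
$M_i:=M_0^{-1/2}(M_0-M(z,w_i))M_0^{-1/2}$. Then
$$
w_0+\sum_{i=1}^ka_i(w_i-w_0)\in F(z)\quad\Longleftrightarrow\quad
\lambda_{\max}\Big(\sum_{i=1}^ka_iM_i(z)\Big)\leq1 .
$$
By $(*)$ the $w_i$ and $M_i$ may be assumed analytic. The largest
eigenvalue is then locally Lipschitz in $z$, and it is positive for
$a\neq0$ because $F(z)$ is bounded. Hence $F$ is locally Lipschitz.
Our piece is a minimizer in the sense of (C), since a cheaper one
could be inserted into the generator. This provides $p$ and $\lambda$.

\emph{Step 2: the lifted curve.} A piece of the curve
$\zeta=(t,y,p,\lambda)$ lies in one of the submanifolds which (B)
assigns to $H$. Within it, choose an analytic submanifold $\Sigma$ of
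least dimension containing a piece of $\zeta$. The principle $(*)$
holds for $\Sigma$ as well. We may thus assume that $\lambda$ is
constant on $\Sigma$, that the projection $\Sigma\to N$ has constant
rank, and that $d\theta$ has constant rank, where
$$
\theta:=(p\cdot dy-H\,dt)|_\Sigma .
$$
The projection is a submersion by minimality of $N$.

For almost all $t$, (B) and (C) give
$dH(\xi)=-\dot p\cdot dy(\xi)+\dot y\cdot dp(\xi)$ for every vector
$\xi$ tangent to $\Sigma$ at $\zeta(t)$ with $dt(\xi)=0$. This says
that $d\theta(\dot\zeta,\xi)=0$. These $\xi$ together with $\dot\zeta$
span the tangent space, so $\dot\zeta\in\ker d\theta$. The kernel of a
closed two-form of constant rank is integrable. A piece of $\zeta$
therefore lies in one analytic leaf, and minimality of $\Sigma$ forces
$d\theta=0$.

If $dt(\xi)=0$ and $dy(\xi)=0$, then $d\theta(\xi,\cdot)=0$ and the
submersion property give $dp(\xi)=0$. So $\Sigma\to N$ is a local
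diffeomorphism. Locally $\theta=dS$ for an analytic function $S(t,y)$,
and $p=\partial_yS$.

\emph{Step 3: the contradiction.} If $\lambda=0$, then
$\frac{d}{dt}S=p\cdot\dot y-H=0$ along the curve, while
$\partial_yS=p\neq0$. A piece then lies in an analytic hypersurface of
$N$, which is impossible. If $\lambda=1$, then $\dot y$ is the unique
maximizer of the strictly concave function
$\partial_yS\cdot v-|L(z,v)|^2$ among the velocities allowed by
$F(z)$. The maximizer is a tame function of $z$, which we may assume
analytic by $(*)$. Then $y$ solves an analytic differential equation,
so that a piece of the curve is itself an analytic submanifold. This
contradicts $n\geq1$.
\end{proof}

\section{Channels without a Continuous Generator}\label{sec:counter}

We now show that the open dense set in Thm.~\ref{thm:reg} cannot be
required to have full measure, even if analyticity is weakened to
continuity.

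\begin{theorem}[Unavoidable discontinuities]\label{thm:main}
For every $d\geq45$ there are invertible infinitesimal divisible
channels on $\M_d$, arbitrarily close to the identity, all of whose
generators are discontinuous on a set of positive Lebesgue measure. In
particular, they have no piecewise continuous and no Riemann
integrable generator.
\end{theorem}

The proof has two independent parts. We first encode a path in
$\mathbb C^n$ in a channel of dimension $4n+1$, in such a way that
every generator of the channel reproduces certain relations satisfied
by the path. We then find relations for $n=11$ which force a large set
of discontinuities.

Call $x=(x_0,\ldots,x_{n-1}):[0,1]\to\mathbb C^n$ a \emph{clocked
path} if it is absolutely continuous, $x(0)=0$, the coordinate $x_0$
is real and non-decreasing, and $\dot x=0$ almost everywhere on
$\{\dot x_0=0\}$. By a \emph{bilinear relation} we mean an equation
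\be\label{relation}
\sum_j\ell_j(x)\,\dot x_j=0\quad\mbox{a.e.},\qquad
\ell_j(x)=\beta_j+\sum_i\gamma_{ij}x_i ,
\ee
with complex constants $\beta_j,\gamma_{ij}$. A quadratic polynomial
equation without constant term is equivalent to its derivative and
thus counts as a bilinear relation.

\subsection{Encoding a path in a channel}

\begin{proposition}[Encoding]\label{prop:encode}
Let $x^\circ$ be a Lipschitz clocked path in $\mathbb C^n$ with
$x_0^\circ(s)=s$, and let $d\geq4n+1$. Arbitrarily close to the
identity there is a channel $T\in\J$ on $\M_d$ with the following
property. For every generator $L$ of $T$ there is an integrable
$u:[0,1]\to\mathbb C^n$, continuous wherever $L$ is, such that
$x(s):=\int_0^su$ is a clocked path, $x(1)=x^\circ(1)$, and $x$
satisfies every bilinear relation which $x^\circ$ satisfies.
\end{proposition}
\begin{proof}
For a completely positive map $\Psi=\sum_\alpha\Ad_{K_\alpha}$ and
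linear functionals $f,g$ on $\M_d$ we write
$$
\Psi[f,g]:=\sum_\alpha f(K_\alpha)\overline{g(K_\alpha)} .
$$
This is a matrix element of the Choi matrix. It is linear in $\Psi$
and positive semidefinite as a form in $f,g$.

\emph{Step 1: the channel.} Choose $4n+1$ orthonormal vectors
$a_j',a_j,c,b_j,b_j'$, $0\leq j<n$, and give them the \emph{levels}
$0,1,2,3,4$ in this order. Define
\be\label{ops}
A_j:=|a_0\x a_j'|+|c\x a_j|+|b_j\x c|
+\delta_{j0}\sum_i\big(|a_i\x a_i'|+|b_i'\x b_i|\big).
\ee
For a word $v=[v_1\ldots v_k]$ put $A_v:=A_{v_k}\cdots A_{v_1}$, and
let $\A_k$ be the span of these products. Its elements raise the level
by $k$. Hence $\N:=\bigoplus_{k\geq1}\A_k$ is a nilpotent ideal of the
algebra $\A:=\mathbb C\1\oplus\N$, and it consists of the traceless
elements of $\A$.

Let $S^\circ(t,s)$ be the propagator of $\dot S=\Phi_s^\circ S$, where
$$
\Phi_s^\circ:=\Ad_{A(s)},\qquad A(s):=\sum_j\dot x_j^\circ(s)A_j .
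$$
The $k$th term of its Dyson series is completely positive with Kraus
operators in $\A_k$. We restore trace preservation by the filtering
argument of \cite[Thms.~12, 17]{WC}. Since $S^\circ(1,s)^*(\1)\geq\1$,
we can set
$$
Q_s:=\big(S^\circ(1,s)^*(\1)\big)^{-1/2},\qquad
T(t,s):=\Ad_{Q_t}^{-1}\,S^\circ(t,s)\,\Ad_{Q_s}.
$$
Then $T(t,s)^*(\1)=\1$ and $Q_1=\1$. With $S^\circ:=S^\circ(1,0)$, the
channel
$$
T:=T(1,0)=S^\circ\Ad_{Q_0}
$$
is in $\J$. Replacing $A_j$ by $\epsilon A_j$ brings $T$ as close to
the identity as we wish and only rescales the functionals used below.
We keep $\epsilon=1$ in the notation.

\emph{Step 2: an arbitrary generator.} Let $L$ generate $T$, with
solution $Y$ and with $\phi_s,\kappa_s$ as in Eq.(\ref{lindblad}). Let
$K_s$ solve $\dot K_s=\kappa_sK_s$, $K_0=Q_0^{-1}$. Then
$S(s):=\Ad_{K_s}^{-1}Y(s)\Ad_{Q_0}^{-1}$ satisfies
$$
\dot S=\Phi_sS,\qquad S(0)=\id,\qquad
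\Phi_s:=\Ad_{K_s}^{-1}\,\phi_s\,\Ad_{K_s}.
$$
The map $\Phi_s$ is completely positive, has traceless Kraus
operators, and is continuous in $s$ wherever $L$ is. With $K:=K_1$ the
equation $Y(1)=T$ becomes
\be\label{dyson}
S^\circ=\Ad_K\Big(\id+\sum_{k\geq1}S_k\Big),\qquad
S_k:=\int_{0<s_1<\ldots<s_k<1}\Phi_{s_k}\cdots\Phi_{s_1}.
\ee

If a functional $f$ vanishes on $\A$, then $S^\circ[f,f]=0$. All terms
in Eq.(\ref{dyson}) are completely positive, so $f(K)=0$ and
$(\Ad_K\Phi_s)[f,f]=0$ almost everywhere. It follows that $K\in\A$,
and $K^{-1}\in\A$ as it is a polynomial in $K$. For almost all $s$ the
Kraus operators of $\Phi_s$ therefore lie in $\A$ and, being
traceless, in $\N$. Evaluating Eq.(\ref{dyson}) on $[f,\tr]$ now gives
$d\cdot f(\1)=f(K)\overline{\tr K}$ for every $f$. So $K$ is a phase
times $\1$, and $\Ad_K$ drops out of Eq.(\ref{dyson}).

\emph{Step 3: comparing iterated integrals.} With
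$f_j:=\langle b_j|\cdot|c\rangle$ define
$$
G_{ij}(s):=\Phi_s[f_i,f_j],\qquad u_j(s):=G_{j0}(s).
$$
The matrix $G(s)$ is positive semidefinite. Hence $u_0\geq0$, and
$u=0$ wherever $u_0=0$, so that $x=\int u$ is a clocked path. For words
of equal length put
$$
\Sigma(v,w):=\int_{0<s_1<\ldots<s_k<1}
G_{v_1w_1}(s_1)\cdots G_{v_kw_k}(s_k),
$$
and extend this to a Hermitian form on linear combinations of words.
The same definitions applied to $\Phi^\circ$ give
$G^\circ_{ij}=\dot x_i^\circ\overline{\dot x_j^\circ}$ and a form
$\Sigma^\circ$. Let $D:=\Sigma^\circ-\Sigma$.

Say that a functional $f$ has \emph{degree} $k\geq1$ if it vanishes on
$\1$ and on all $\A_l$ with $l\neq k$, and associate with it the
combination $\hat f:=\sum_{|v|=k}f(A_v)\,v$. The component in $\A_1$
of an operator $B\in\N$ is $\sum_jf_j(B)A_j$. Consequently
$S_k[f,f]=\Sigma(\hat f,\hat f)$ and $S_l[f,f]=0$ for $l>k$, whereas
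$S^\circ[f,f]=\Sigma^\circ(\hat f,\hat f)$. Eq.(\ref{dyson}) thus gives
\be\label{compare}
D(\hat f,\hat f)=\sum_{l=1}^{k-1}S_l[f,f]\geq0 .
\ee
From Eq.(\ref{ops}) we read off the following pairs:
\be\label{table}
\begin{array}{c|cccc}
f\ &\ \langle b_j|\cdot|c\rangle\ &\ \langle b_j|\cdot|a_i\rangle\ &
\ \langle b_j'|\cdot|a_i\rangle\ &\ \langle b_j|\cdot|a_i'\rangle\\
\hline
\rule{0pt}{3ex}\hat f\ &[j]&[ij]&[ij0]&[0ij]+[i0j]
\end{array}
\ee
For $k=1$ the sum in Eq.(\ref{compare}) is empty, so $D$ vanishes on
words of length one. This means that $\int G=\int G^\circ$, and in
particular that $x(1)=x^\circ(1)$. On words of length two, $D$ is
positive semidefinite. Its trace is zero because
$\sum_{ij}\Sigma([ij],[ij])=\frac12(\int\tr\,G)^2$. So $D$ vanishes
there too.

\emph{Step 4: the relations.} Suppose that $x^\circ$ satisfies
Eq.(\ref{relation}), and put
$$
e:=\sum_{ij}\gamma_{ij}[ij],\quad g:=\sum_{ij}\gamma_{ij}[0ij],\quad
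g':=\sum_{ij}\gamma_{ij}[i0j],\quad h:=\sum_{ij}\gamma_{ij}[ij0].
$$
A third time falls before, between or after two ordered times. This
gives an instance of the shuffle identity for iterated integrals
\cite{Ree},
$$
\Sigma(g,g)+\Sigma(g',g')+\Sigma(h,h)=\Sigma(e,e)\,\Sigma([0],[0]).
$$
By Step~3 the right-hand side is the same for $\Sigma^\circ$, so that
$D(g,g)+D(g',g')+D(h,h)=0$. With Eqs.(\ref{compare},\ref{table}) we
obtain
\be\label{cross}
2\,{\rm Re}\,D(g,g')=D(g+g',g+g')+D(h,h)\geq0 .
\ee
Now consider the integral
$$
E:=\int_0^1\sum_{jk}\ell_j(x)\overline{\ell_k(x)}\,G_{jk}\,ds ,
$$
whose integrand is non-negative. Insert $x_i=\int G_{i0}$ and
$\bar x_i=\int G_{0i}$. The terms quadratic in $\gamma$ add up to
$2\,{\rm Re}\,\Sigma(g,g')$. All other terms are values of $\Sigma$ on
words of length one or two. For the same integral $E^\circ$ formed
with $G^\circ$, Eq.(\ref{cross}) therefore gives $E\leq E^\circ$. But
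$E^\circ=\int|\sum_j\ell_j(x^\circ)\dot x^\circ_j|^2=0$. So the
integrand of $E$ vanishes almost everywhere, and positivity of $G$
implies $\sum_j\ell_j(x)G_{j0}=0$. This is Eq.(\ref{relation}) for $x$.
\end{proof}

\subsection{Paths with unavoidable corners}

We name the coordinates of $\mathbb C^{11}$
$$
x=(t,\,X,\,v,\,r_0,r_1,r_2,\,z_0,z_1,z_2,\,w_1,w_2),
$$
so that $t=x_0$ is the clock. For $j=1,2$ consider the bilinear
relations
\begin{gather}
\dot X=z_0\dot t,\qquad z_0\dot v=v\dot z_0,\label{R1}\\
z_0r_1=v^2,\qquad 2r_0^2=v\,r_1,\qquad r_2=(1+t)r_1,\label{R2}\\
r_0\dot z_0=i(z_0\dot X-r_0\dot t),\qquad
r_j\dot z_j=i(z_j\dot X-r_1\dot t),\label{R3}\\
z_0w_j=z_j^2.\label{R4}
\end{gather}
The mechanism is as follows. A solution either rests at $z_0=0$ or
makes an excursion, during which $z_0,z_1,z_2$ run along circles. The
three circles have to close at the same moment. This is possible only
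on a countable family of intervals, which is dense but has small total
length. Every excursion contributes to $X(1)$, and the largest
possible value of $X(1)$ forces the excursions to be dense.

Call an open interval $\Delta\subset(0,1)$ \emph{resonant} if
\be\label{resonant}
|\Delta|=\frac{\pi}{2q^3},\qquad
\frac1{|\Delta|}\int_\Delta\frac{d\tau}{1+\tau}=\frac pq
\ee
for some positive integers $p,q$. The mean value decreases strictly
when $\Delta$ is moved to the right. So there is at most one interval
for each pair $(p,q)$, and there is none unless $q/2<p<q$. Hence
\be\label{small}
\sum_{\Delta\ {\rm resonant}}|\Delta|
\leq\frac\pi4\sum_{q\geq3}\frac1{q^2}<\frac12 .
\ee
On the other hand, every open subinterval of $(0,1)$ contains a
resonant one. Indeed, when an interval of length $\pi/(2q^3)$ slides
through it, the mean value sweeps out a range which is longer than
$1/q$ for large $q$.

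A \emph{packing} is a family of disjoint resonant intervals, and its
\emph{weight} is $\sum|\Delta|^2/(2\pi)$. The packings form a closed
subset of a countable product of two-point spaces. By
Eq.(\ref{small}) the weight is continuous on it and thus attains a
maximum $W$. The intervals of a packing of weight $W$ have dense union
in $[0,1]$, since otherwise another one could be added.

\begin{lemma}[Solutions of maximal weight]\label{lem:cantor}
\begin{enumerate}
\item Eqs.(\ref{R1}--\ref{R4}) have a Lipschitz clocked solution with
$t(s)=s$, $z_0(1)=0$ and $X(1)=W$.
\item If $x=\int u$ is any clocked solution with $t(1)=1$, $z_0(1)=0$
and $X(1)=W$, then $u$ is discontinuous on a set of positive measure.
\end{enumerate}
\end{lemma}
\begin{proof}
We first describe the excursions of a clocked solution with $t(1)=1$
and $z_0(1)=0$. Let $(s_-,s_+)$ be a component of $\{z_0\neq0\}$, and
put $a:=t(s_-)$ and $b:=t(s_+)$. By Eq.(\ref{R4}), all of
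$z_0,z_1,z_2$ vanish at $s_\pm$. By Eqs.(\ref{R1},\ref{R2}) and
continuity there are complex constants $\mu,\rho_0,\rho$ such that on
the component
\be\label{ratios}
v=\mu z_0,\quad r_0=\rho_0z_0,\quad r_1=\rho z_0,\qquad
\rho=\mu^2,\quad 2\rho_0^2=\mu^3 .
\ee
If $\mu=0$, then Eq.(\ref{R3}) gives $z_0^2\dot t=0$. The clock would
stand still on the component, and with it $z_0$, which is impossible.
So $\mu\neq0$. After division by $z_0$, Eq.(\ref{R3}) consists of
linear differential equations, whose solutions are
\be\label{circles}
z_0=\rho_0\big(1-e^{i(t-a)/\rho_0}\big),\quad
z_1=\rho\big(1-e^{i(t-a)/\rho}\big),\quad
z_2=\rho\Big(1-\exp\Big[\frac i\rho\int_a^t\frac{d\tau}{1+\tau}\Big]\Big).
\ee

Since $z_0$ first returns to zero at $s_+$, the number $\rho_0$ is
real and $b-a=2\pi|\rho_0|$. Since $z_1(s_+)=0$, the number $\rho$ is
real and $q:=|\rho_0/\rho|$ is a positive integer. The identity
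$4\rho_0^4=\rho^3$ from Eq.(\ref{ratios}) then gives
$$
\rho=\frac1{4q^4},\qquad |\rho_0|=\frac1{4q^3}.
$$
Finally, $z_2(s_+)=0$ is the second condition in Eq.(\ref{resonant}).
Thus $\Delta=(a,b)$ is resonant. As $t$ is monotone, the intervals
belonging to the different components form a packing. Integrating
$z_0$ over them yields
\be\label{reward}
X(1)=\sum_\Delta\pm\frac{|\Delta|^2}{2\pi},
\ee
where the signs are those of the constants $\rho_0$.

For part~1 take a packing of weight $W$ and $t=s$. On each of its
intervals use Eqs.(\ref{ratios},\ref{circles}) with $\mu=1/(2q^2)$ and
$\rho_0>0$, and set $r_2=(1+t)r_1$ and $w_j=z_j^2/z_0$. Let these nine
coordinates vanish outside the intervals, and put $X=\int z_0$. Then
Eqs.(\ref{R1}--\ref{R4}) hold and $X(1)=W$. It remains to check the
Lipschitz property. At distance $\delta$ from the nearer end of an
interval we have $|\dot z_k|\leq1$ and $|z_k|\leq\delta$ for
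$k=0,1,2$, as well as $|z_0|\geq2\delta/\pi$. This gives
$|w_j|\leq\pi\delta/2$ and $|\dot w_j|\leq\pi+\pi^2/4$. So the nine
coordinates vanish at the ends of every interval and have uniformly
bounded derivatives inside. The path is therefore Lipschitz.

In part~2, Eq.(\ref{reward}) shows that the packing defined by $x$ has
weight $W$ and hence dense union. Write $\dot t$ and $\dot z_0$ for
the corresponding components of $u$. By Eq.(\ref{small}),
$$
\int_{\{z_0=0\}}\dot t\,ds=1-\sum_\Delta|\Delta|>\frac12 .
$$
Moreover, $\dot z_0=0$ almost everywhere on $\{z_0=0\}$. The set
$$
B:=\{s\in(0,1):\ z_0(s)=0,\ \dot z_0(s)=0,\ \dot t(s)>0\}
$$
thus has positive measure. We show that $u$ is discontinuous at each
of its points.

Suppose that $u$ is continuous at $s\in B$. Then $\dot t>0$ and
$|\dot z_0|\leq\dot t/2$ on an open interval $J\ni s$. The image
$t(J)$ is an open interval and meets the packing, so $J$ meets a
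component of $\{z_0\neq0\}$. Since $z_0(s)=0$, it also contains an
endpoint $s'$ of that component, and $|z_0|\leq|t-t(s')|/2$ on $J$.
But Eq.(\ref{circles}) gives $|z_0|/|t-t(s')|\to1$ as $s'$ is
approached from inside the component. This is a contradiction.
\end{proof}

\begin{proof}\textbf{of Thm.~\ref{thm:main}.}
Apply Prop.~\ref{prop:encode} with $n=11$ to the path from part~1 of
Lemma~\ref{lem:cantor}. The resulting channel lies in $\J$ and is
therefore invertible and infinitesimal divisible. Any of its
generators $L$ yields a function $u$ to which part~2 of the lemma
applies. Every discontinuity of $u$ is a discontinuity of $L$.
\end{proof}

\section{Conclusion}

For invertible channels, infinitesimal divisibility is equivalent to
solving a time-dependent master equation. The equivalence holds for
bounded generators which are analytic off a closed nowhere dense set.
It fails in large dimension if the exceptional set has to be finite,
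countable or of measure zero. Measurable generators are thus an
essential part of the correspondence, even next to the ideal channel.

Two questions are not settled here. Piecewise continuous generators
suffice for qubits \cite{WC} and do not suffice for $d\geq45$. We do
not know what happens for $3\leq d\leq44$, and we have no reason to
believe that $45$ is optimal. For singular channels, we do not know
whether the family in Thm.~\ref{thm:singular} can always be chosen
continuous in norm.

\end{document}
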